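\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathit{Sp}}
\newcommand{\ite}{\mathit{ite}}
\newcommand{\nil}{\mathit{nil}}
\newcommand{\key}{\mathit{key}}
\newcommand{\emp}{\mathit{emp}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\Agree}{\mathit{Agree}}
\newcommand{\Read}{\mathit{Read}}
\newcommand{\Ext}{\mathit{Ext}}
\newcommand{\Fm}{F_{\mathsf m}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\wand}{\mathbin{-\!\!*}}

\title{A Frame Theorem with a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

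\begin{document}
\maketitle

\begin{abstract}
Frame Logic (FL) extends first-order logic with recursive definitions by an operator that returns the \emph{support} of a formula. Its Frame Theorem says that a formula keeps its value when the heap changes outside the support. We strengthen this to a theorem that has a converse: any family of heaps that agree on the \emph{intersection} of their supports gives the formula a single value and a single support. Over any first-order background theory, this condition characterizes the specifications with first-order supports that FL can realize, and no bound on the size of the family suffices. Over finite heaplets with arithmetic, we determine exactly which predicates FL defines. In that setting it follows that FL is closed under weakest tightest preconditions for all while programs, and that a separation logic formula, possibly using the magic wand, is expressible in FL if and only if it is \emph{jointly precise}. Ordinary precision is not enough.
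\end{abstract}

\section{Introduction}

An assertion about a heap-manipulating program has two tasks. It states a property, and it identifies the part of the heap that the property is about. Separation logic performs both by evaluating formulas on heaplets~\cite{reynolds}. Frame Logic (FL), introduced by Murali, Pe\~na, L\"oding and Madhusudan~\cite{fl}, keeps the global semantics of first-order logic with recursive definitions (FO-RD) and assigns to each formula $\alpha$ a set of locations $\Sp(\alpha)$, its support.

The basic result of~\cite{fl} is the \emph{Frame Theorem}: mutations outside $\Sp(\alpha)$ do not affect the truth of $\alpha$. The same paper gives weakest tightest preconditions in FL for loop-free programs, and translates into FL a fragment of separation logic that has no negation, disjunction or magic wand. Later work translates a richer separation logic, with a modified semantics, and automates verification for it~\cite{foc}. These results exhibit particular specifications that can be written in FL. They do not say where its expressive power ends.

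We study the following question. Given a property and a proposed support, when is there an FL formula that expresses the property and has \emph{exactly} that support? Exactness matters because the program logic of~\cite{fl} takes the support of a precondition to be the heaplet on which the program runs. One might expect that every specification obeying the Frame Theorem can be realized. This is false. For distinct $x,y,z$, consider
\begin{equation}\label{eq:three}
(y\mapsto 0 * z\mapsto 0)\ \lor\ (x\mapsto 1 * z\mapsto 1)\ \lor\ (x\mapsto 2 * y\mapsto 2).
\end{equation}
Any two disjuncts conflict at a location, so a heap has at most one heaplet satisfying the formula. But no location belongs to all three disjuncts, so there is no location that can safely be read first. We will see that no FL formula has these heaplets as its supports.

Our primary contribution is a stronger frame theorem that detects this obstruction, together with a converse. The \emph{Joint Frame Theorem} (Theorem~\ref{thm:joint}) considers an arbitrary family of heaps and asks only that they agree on the intersection of their supports. It concludes that the formula has the same value and the same support in all of them. The original theorem follows from the case of two heaps. The converse (Theorem~\ref{thm:converse}) states that an FO-RD property with a first-order definable support is realized in FL whenever it obeys this condition. It holds over any first-order background theory and allows infinite supports. The condition itself is an analogue for heaps of \emph{strong stability}, which Bucciarelli and Ehrhard introduced to study sequential computation~\cite{be}.

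The supports of lists and trees are not first-order definable. Our second contribution covers them, in the usual setting of finite heaplets with arithmetic on data. There we characterize all the predicates that FL defines, with no restriction on recursion (Theorem~\ref{thm:finite}). The key condition, \emph{joint precision}, is the counterpart for heaplets of the Joint Frame Theorem.

Our third contribution applies this characterization to the other two results of~\cite{fl}, in the same setting. Preconditions inherit joint precision from postconditions, so FL has weakest tightest preconditions for \emph{all} while programs (Theorem~\ref{thm:wtp}). For separation logic, the characterization replaces a sufficient syntactic condition by a necessary and sufficient one (Theorem~\ref{thm:sl}).

\smallskip\noindent To summarize, we obtain:
\begin{itemize}
\item A strict strengthening of the Frame Theorem for all of FL, and its converse for first-order definable supports.
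\item An exact description of the predicates on finite heaplets that FL with arithmetic defines.
\item In that setting, closure under weakest tightest preconditions across loops, and an exact criterion for translating separation logic with the magic wand into FL.
\end{itemize}

Section~\ref{sec:background} recalls FL. Section~\ref{sec:joint} proves the Joint Frame Theorem and its converse, and Section~\ref{sec:finite} treats finite heaplets. Sections~\ref{sec:programs} and~\ref{sec:sl} give the applications to programs and to separation logic. Section~\ref{sec:discussion} examines the hypotheses, Section~\ref{sec:related} describes related work, and Section~\ref{sec:conclusions} concludes.

\section{Background: Frame Logic and Its Supports}\label{sec:background}

We recall the logic of~\cite{fl}. There is a sort of \emph{locations}, there are background sorts, and there is a sort of all sets of locations. Every sort is nonempty. The only symbols involving sets are $\in,\cup,\cap,\emptyset$ and complement. A finite nonempty set $\Fm$ of function symbols is \emph{mutable}, and each of them has at least one location argument. Finitely many \emph{inductive} relation symbols have definitions $R(\bar x):=\rho_R(\bar x)$. All other symbols are \emph{static}.

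Formulas are built from atoms, $\top$ and $\bot$ using $\land$, $\lnot$, conditionals $\ite(\gamma:\alpha,\beta)$, and guarded quantifiers $\exists y:\gamma.\,\alpha$. Terms are built from variables and constants using function symbols, conditionals, and the set-valued operator $\Sp(e)$. Here $e$ is an \emph{expression}, that is, a term or a formula. We call an expression \emph{plain} if it contains no inductive symbol and no term of the set sort. The guards $\gamma$ must be plain. Inductive relations have no set arguments, and they occur in the bodies $\rho_R$ only positively or inside $\Sp$. Consequently, the arguments of mutable functions and of inductive relations are plain. We use $\lor$ and $\forall$ as the usual abbreviations, and write $\exists y.\,\alpha$ for $\exists y:(y=y).\,\alpha$. By an FO-RD formula we mean one that, together with its definitions, does not use the set sort.

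A \emph{static structure} $A$ interprets the sorts and the static symbols. A \emph{heap} $g$ over $A$ interprets $\Fm$. Given $A$, $g$ and a variable assignment $\nu$, plain expressions have their classical values, with $\exists y:\gamma.\,\alpha$ read as $\exists y\,(\gamma\land\alpha)$.

It is convenient to present supports using a graph that depends on $g$. Its nodes are the pairs $(e,\nu)$, and their successors are as follows.
\begin{itemize}
\item If $e=\ite(\gamma:e_1,e_2)$, they are $(\gamma,\nu)$ and the node $(e_i,\nu)$ of the branch that $\gamma$ selects.
\item If $e=\exists y:\gamma.\,\alpha$, they are $(\gamma,\nu[y\leftarrow u])$ for all $u$, and $(\alpha,\nu[y\leftarrow u])$ for those $u$ that satisfy $\gamma$.
\item Otherwise they are the nodes $(e',\nu)$ for the immediate subexpressions $e'$ of $e$. If $e=R(\bar t)$ with $R$ inductive, there is one more successor $(\rho_R,\nu[\bar x\leftarrow\bar u])$, where $\bar u$ is the value of $\bar t$.
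\end{itemize}
The \emph{label} of $(f(\bar t),\nu)$, for $f\in\Fm$, is the set of values of its location arguments. All other labels are empty. The support $\Sp_g(e,\nu)$ is the union of the labels of the nodes reachable from $(e,\nu)$, including that node itself. This is the least solution of the support equations in~\cite[Figure~2]{fl}, since each equation says that the support of a node is the union of its label and the supports of its successors.

The term $\Sp(e)$ denotes this set. With supports fixed, the inductive relations are computed in ordinal stages: $R(\bar u)$ holds at stage $\xi$ if $\rho_R(\bar u)$ holds at some stage $\eta<\xi$. The \emph{value} of an expression is its value once the stages have stabilized.

The Frame Theorem of~\cite{fl} states that $e$ has the same value in $g$ and $g'$ if these heaps coincide on all argument tuples that have \emph{some} component in $\Sp_g(e,\nu)$. We use a weaker notion of agreement, which is the same for unary functions. A set of heaps \emph{agrees on} $X$ if its members coincide on all argument tuples whose location components \emph{all} lie in $X$.

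\section{Joint Framing}\label{sec:joint}

\subsection{A Joint Frame Theorem}

\begin{theorem}[Joint Frame Theorem]\label{thm:joint}
Let $e$ be an FL expression, $\nu$ an assignment, and $G$ a nonempty set of heaps over the same static structure. If $G$ agrees on
\[
X=\bigcap_{g\in G}\Sp_g(e,\nu),
\]
then $\Sp_g(e,\nu)=X$ for all $g\in G$, and $e$ has the same value under $\nu$ in all $g\in G$.
\end{theorem}

\begin{proof}
Call a node \emph{shared} if it is reachable from $(e,\nu)$ in the graph of every $g\in G$.

We first show, by induction on the expression, that a shared node with a plain expression has the same value in all $g\in G$. Consider $f(\bar t)$ with $f$ mutable. The nodes of the arguments are shared, so the arguments have a common value $\bar u$. The location components of $\bar u$ form the label of this node in every graph, and hence lie in $X$. Thus $f(\bar u)$ is the same in all heaps. For a conditional, the guard is shared and so has a common value. The same branch is therefore selected in all heaps, this branch is shared, and the induction hypothesis applies to it. For a quantifier, all instances of the guard are shared, so the same elements satisfy the guard in all heaps. The instances of the body at these elements are then shared and have common values. In the remaining cases the value is determined by the assignment, the static structure, and the values of the immediate subexpressions, which are shared.

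The label and the successors of a node depend on the heap only through the values of its guard instances or its plain arguments. These are successors of the node in every heap. Hence a shared node has the same label and the same successors in all $g\in G$. By induction on the length of a path, every node reachable from $(e,\nu)$ in some $g\in G$ is shared. So the reachable parts of all the graphs coincide, and each shared node has the same support in all $g\in G$. This proves the first assertion.

Finally, we show that every shared node has the same value at stage $\xi$ in all $g\in G$. We use induction on $\xi$, with an inner induction on the expression. For $\Sp(e')$ the claim was just proved. For an inductive atom $R(\bar t)$, the arguments have a common value $\bar u$, and the node for $\rho_R(\bar u)$ is shared. The atom holds at stage $\xi$ exactly when that node holds at an earlier stage, so the outer hypothesis applies. The other cases are as for plain expressions. Taking $\xi$ so large that the stages have stabilized in every $g\in G$ completes the proof.
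\end{proof}

To recover the Frame Theorem, take $G=\{g,g'\}$ and note that $X\subseteq\Sp_g(e,\nu)$.

\subsection{Specifications and Bounded Families}

\begin{definition}
A \emph{specification} is a pair $(\varphi(\bar x),\sigma(\bar x,z))$ of FO-RD formulas, where $z$ is a location variable. Given a static structure and values for $\bar x$, let $\sigma_g$ be the set of locations that satisfy $\sigma$ in the heap $g$. Let $T$ be a first-order theory in the static symbols, not involving the set sort. Both of the following conditions are required in every model of $T$ and for all values of $\bar x$.
\begin{itemize}
\item An FL formula $\alpha(\bar x)$ \emph{realizes} the specification over $T$ if, in every heap $g$, it has the truth value of $\varphi$ and the support $\sigma_g$.
\item The specification is \emph{jointly framed} over $T$ if, for every nonempty set $G$ of heaps that agrees on $\bigcap_{g\in G}\sigma_g$, both $\sigma_g$ and the truth value of $\varphi$ are constant on $G$.
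\end{itemize}
We say \emph{$n$-framed} if the second condition holds for all $G$ with $|G|\le n$.
\end{definition}

A realizable specification is jointly framed by Theorem~\ref{thm:joint}. A $2$-framed specification already obeys the original Frame Theorem. The next proposition shows that Theorem~\ref{thm:joint} is strictly stronger than its restriction to any bounded number of heaps. The example follows the pattern of Berry's stable but non-sequential function~\cite{berry}.

\begin{proposition}\label{prop:hierarchy}
For every $n\ge2$ there is a quantifier-free specification that is $n$-framed but not $(n+1)$-framed. In particular, no FL formula realizes it.
\end{proposition}

\begin{proof}
Take a unary mutable function $\key$, and let $T$ say that the data constants $0,\dots,n$ are distinct. Let $D$ say that $x_0,\dots,x_n$ are distinct, and put
\[
\beta_i:=D\land\bigwedge_{j\ne i}\key(x_j)=i,\qquad
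\varphi:=\bigvee_i\beta_i,\qquad
\sigma:=D\land\bigvee_j(z=x_j\land\lnot\beta_j).
\]
If $D$ fails, nothing depends on the heap, so assume $D$. Since $n\ge2$, the $\beta_i$ are mutually exclusive.

Let $|G|\le n$, and let $I$ be the set of $i$ such that $\beta_i$ holds in some member of $G$. Then $X=\bigcap_{g\in G}\sigma_g=\{x_j\mid j\notin I\}$ is nonempty. Suppose that $G$ agrees on $X$. If $i\in I$, then $\key$ is constantly $i$ on $X$ in one member of $G$, and hence in all. This forces $I=\{i\}$, and then every member satisfies $\beta_i$. If $I$ is empty, no member satisfies any $\beta_i$. In both cases $\varphi$ and $\sigma_g$ are constant on $G$.

On the other hand, choose $g_i$ satisfying $\beta_i$ for $0\le i\le n$. The sets $\sigma_{g_i}$ are different and their intersection is empty.
\end{proof}

\subsection{A Converse}

\begin{theorem}[Converse]\label{thm:converse}
Let $T$ be a theory as above, and let $(\varphi,\sigma)$ be a specification in which $\sigma$ is first-order. Some FL formula realizes $(\varphi,\sigma)$ over $T$ if and only if $(\varphi,\sigma)$ is jointly framed over $T$. The formula can be chosen to contain no $\Sp$, and to contain no inductive symbol if $\varphi$ has none.
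\end{theorem}

The difficulty is that $\sigma$ may inspect the entire heap in order to describe a small set. We must find another description of this set that reads only locations inside it. We use interpolation to enlarge such descriptions of subsets of $\sigma$, and joint framing to show that they exhaust $\sigma$.

\subsection{The Converse: Proofs}

We use compactness, the elementary chain theorem (the union of an elementary chain is an elementary extension of each member), and Craig's interpolation theorem~\cite{craig,ck}. The last says that if $\lambda\models\rho$ in first-order logic with equality, then $\lambda\models\iota$ and $\iota\models\rho$ for some $\iota$ whose non-logical symbols and free variables occur in both $\lambda$ and $\rho$. All three apply over our fixed collection of nonempty sorts.

For now, regard $\bar x$ as static constants. Let $\Sigma$ consist of the static and mutable symbols, without the set sort. A $\Sigma$-structure $M$ is thus a static structure together with a heap. Plain formulas can be read as first-order $\Sigma$-formulas. We write $\theta^M$ for the set of locations defined by $\theta(z)$ in $M$.

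\begin{definition}
A \emph{probe} is a plain formula $\theta(z)$ such that, in every $\Sigma$-structure $M$, we have $\theta^M\subseteq\sigma^M$, and the support of $\theta$ is contained in $\theta^M$ for every value of $z$.
\end{definition}

The formula $z\ne z$ is a probe, and a finite disjunction of probes is a probe. For a tuple $\bar u$ of variables, let $\theta(\bar u)$ be the conjunction of $\theta(u)$ over its location components. If $\theta$ is a probe and $\delta$ is a plain formula without mutable symbols, then the support of
\[
\Read_f^\theta(\bar u,w;\delta):=\ite(\theta(\bar u):f(\bar u)=w,\ \delta)
\]
is contained in $\theta^M$ under every assignment.

Take a fresh copy $f'$ of each $f\in\Fm$. Let $\sigma'$ be $\sigma$ written with these copies, and put
\[
\Agree_\theta:=\bigwedge_{f\in\Fm}\forall\bar u\,\bigl(\theta(\bar u)\to f(\bar u)=f'(\bar u)\bigr).
\]

\begin{lemma}\label{lem:extend}
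Let $\theta$ be a probe. Let $\chi(z)$ be a first-order formula over any extension of $\Sigma$ that does not contain the copies $f'$. If $\chi(z)\land\Agree_\theta\models\sigma'(z)$, then there is a probe $\theta^+$ with $\chi(z)\models\theta^+(z)$.
\end{lemma}

\begin{proof}
Take fresh relation symbols $E_f$, and let
\begin{align*}
L&:=\bigwedge_f\forall\bar u,w\,\bigl(E_f(\bar u,w)\leftrightarrow(\theta(\bar u)\land f(\bar u)=w)\bigr),\\
L'&:=\bigwedge_f\forall\bar u,w\,\bigl(E_f(\bar u,w)\to f'(\bar u)=w\bigr).
\end{align*}
Since $L\land L'$ implies $\Agree_\theta$, we have $\chi\land L\models L'\to\sigma'$. An interpolant $\iota(z)$ uses only static symbols and the $E_f$. We may assume that the arguments of $E_f$ in $\iota$ are variables. Obtain a plain formula $\psi(z)$ by replacing each $E_f(\bar u,w)$ with $\Read_f^\theta(\bar u,w;w\ne w)$. Mutable symbols occur only in these subformulas, so the support of $\psi$ is contained in $\theta^M$.

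Any structure can be expanded by defining $E_f$ according to $L$ and setting $f'=f$. In this expansion $L$ and $L'$ hold, $\iota$ is equivalent to $\psi$, and $\sigma'$ is equivalent to $\sigma$. Hence $\chi\models\psi$ and $\psi\models\sigma$. So $\theta^+:=\theta\lor\psi$ is a probe with the required property.
\end{proof}

For a structure $N$ over $\Sigma$ or a larger signature, let $X^N$ be the union of $\theta^N$ over all probes $\theta$. An elementary extension does not change whether a given location belongs to this set.

\begin{lemma}\label{lem:omit}
Let $N$ be such a structure and let $a\notin X^N$ be a location of $N$. Some elementary extension of $N$ has an expansion by fresh functions $f'$ that satisfies $\lnot\sigma'(a)$ and satisfies $\Agree_\theta$ for every probe $\theta$.
\end{lemma}

\begin{proof}
Otherwise the elementary diagram of $N$, the sentences $\Agree_\theta$, and $\lnot\sigma'(a)$ have an unsatisfiable finite subset. The finitely many agreement sentences in this subset follow from a single $\Agree_\theta$, where $\theta$ is the disjunction of their probes. Conjoin the sentences taken from the diagram, replace the name of $a$ by $z$, and existentially quantify the other names. This gives a formula $\chi(z)$, true of $a$ in $N$, with $\chi\land\Agree_\theta\models\sigma'$. By Lemma~\ref{lem:extend}, $a$ satisfies a probe, a contradiction.
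\end{proof}

\begin{lemma}\label{lem:cover}
If $(\varphi,\sigma)$ is jointly framed over $T$, then $\sigma$ is equivalent over $T$ to a probe.
\end{lemma}

\begin{proof}
Let $M$ be a $\Sigma$-structure satisfying $T$. We claim that $\sigma^M\subseteq X^M$.

Put $N_0=M$. Given $N_k$, well-order its locations outside $X^{N_k}$ and apply Lemma~\ref{lem:omit} to each of them in turn. At each step use new function symbols and keep all the earlier ones in the signature. At limit steps take unions. Call the result $N_{k+1}$, and let $N=\bigcup_kN_k$. By the elementary chain theorem, $N$ is an elementary extension of each structure in this construction, in the signature of that structure. In particular, $N\models T$.

Let $g$ be the heap that interprets the original mutable symbols in $N$. Each location $a\notin X^N$ belongs to some $N_k$ and was treated in the construction of $N_{k+1}$. The symbols added for $a$ define a heap $g_a$ over the static part of $N$. This heap satisfies $a\notin\sigma_{g_a}$ and agrees with $g$ on each $\theta^N$. Any finitely many elements of $X^N$ satisfy a single probe, so $g_a$ agrees with $g$ on $X^N$.

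Let $G$ consist of $g$ and all the $g_a$. The set $Y=\bigcap_{g'\in G}\sigma_{g'}$ is contained in $X^N$, so $G$ agrees on $Y$. Joint framing gives $\sigma^N=\sigma_g=Y\subseteq X^N$. Since $N$ is an elementary extension of $M$, the claim follows.

Thus, for a fresh constant $c$, the set $T\cup\{\sigma(c)\}\cup\{\lnot\theta(c)\mid\theta\text{ a probe}\}$ is unsatisfiable. By compactness, $\sigma$ implies a finite disjunction of probes over $T$. This disjunction is a probe, and so it also implies $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Necessity is Theorem~\ref{thm:joint}. For sufficiency, take the probe $\theta$ of Lemma~\ref{lem:cover}, and regard $\bar x$ as variables again.

By naming subterms with existential quantifiers, rewrite $\varphi$ and its definitions so that mutable symbols occur only in atoms $f(\bar u)=w$ with $\bar u,w$ variables. This preserves the polarity of inductive atoms. Rename bound variables and formal parameters away from $\bar x$, and choose a fresh variable $w_f$ of the result sort of each $f\in\Fm$. Replace every atom $f(\bar u)=w$ by $\Read_f^\theta(\bar u,w;w=w_f)$. Add $\bar x$ and $\bar w=(w_f)_f$ as parameters of every inductive relation, passed on unchanged. Call the resulting formula $\varphi^*$.

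In a heap $g$ over a model of $T$, the support of $\varphi^*$ is contained in $\sigma_g$, because mutable symbols occur only in the $\Read$ subformulas. Its truth value is that of $\varphi$ in the heap $g'$ which agrees with $g$ on $\sigma_g$ and in which $f$ takes the value $w_f$ on all other tuples. Joint framing, applied to $\{g,g'\}$, shows that this is the truth value of $\varphi$ in $g$.

It remains to make the support equal to $\sigma_g$. Choose $f\in\Fm$, and let $t$ be the application of $f$ to $z$ in each location position and to fresh variables $\bar v$ elsewhere. The formula $\forall z:\theta(z).\,\forall\bar v.\,t=t$ is always true and has support exactly $\sigma_g$. Its conjunction with $\exists\bar w.\,\varphi^*$ realizes $(\varphi,\sigma)$.
\end{proof}

\section{Frame Logic on Finite Heaplets}\label{sec:finite}

We now turn to supports whose definition needs recursion. Sections~\ref{sec:finite}--\ref{sec:sl} use the \emph{standard structure}. It has a countably infinite set of locations, whose only static symbol is $\nil$, and the background sort $(\N,0,1,+,\times,\le)$. The mutable functions are unary \emph{fields}, each of which is a pointer field or a number-valued data field. Variables range over locations and numbers. Set-valued terms, including $\Sp$, remain available.

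\subsection{Jointly Precise Predicates}

Fix finite tuples $\bar x$ of location variables and $\bar v$ of number variables. A \emph{store} $s$ assigns values to them. A \emph{heaplet} $h$ is the restriction of a heap to a finite set $\dom h$ of locations, and a \emph{state} is a pair $(s,h)$. A location \emph{occurs} in $(s,h)$ if it is $\nil$, the value of a variable, an element of $\dom h$, or a value of a pointer field of $h$.

A \emph{renaming} is a permutation of the locations that fixes $\nil$. A \emph{predicate} is a set of states closed under renamings. We number the locations and code states by natural numbers. A predicate is \emph{arithmetical} if its set of codes is first-order definable in $\N$, and \emph{FO-RD definable} if this set is defined in $\N$ by an FO-RD formula.

\begin{definition}
A predicate $P$ is \emph{jointly precise} if the following holds for every store $s$ and every nonempty $\mathcal H\subseteq\{h\mid(s,h)\in P\}$: if the members of $\mathcal H$ coincide on $\bigcap_{h\in\mathcal H}\dom h$, then $|\mathcal H|=1$.
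\end{definition}

Requiring this only when $|\mathcal H|\le2$ gives the usual notion of a \emph{precise} predicate~\cite{oyr}. Joint precision is inherited by smaller predicates. It suffices to check it for finite $\mathcal H$. Indeed, suppose that $h\ne h'$ belong to $\mathcal H$. For each $a\in\dom h$ outside the common domain, choose a member of $\mathcal H$ whose domain omits $a$. Together with $h$ and $h'$, these form a finite family with the same common domain.

An FL formula $\alpha(\bar x,\bar v)$ defines the predicate
\[
\sem\alpha=\{(s,g|_X)\mid\alpha\text{ holds in }g\text{ under }s,\text{ and }X=\Sp_g(\alpha,s)\text{ is finite}\}.
\]
By Theorem~\ref{thm:joint}, if $(s,h)\in\sem\alpha$, then $\alpha$ holds and has support $\dom h$ in \emph{every} heap that extends $h$. We say that $\alpha$ \emph{captures} $P$ if $\sem\alpha=P$ and the support of $\alpha$ is finite whenever $\alpha$ holds.

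\begin{theorem}[Finite Heaplets]\label{thm:finite}
For a predicate $P$, the following are equivalent:
\begin{enumerate}
\item $P=\sem\alpha$ for some FL formula $\alpha$;
\item some FL formula captures $P$;
\item $P$ is FO-RD definable and is contained in an arithmetical, jointly precise predicate.
\end{enumerate}
In particular, an arithmetical predicate is captured in FL if and only if it is jointly precise.
\end{theorem}

\subsection{Finite Heaplets: Proofs}

Clearly (2) implies (1).

\begin{proof}[Proof that (1) implies (3)]
Put $Q=\sem{\alpha\lor\lnot\alpha}$. The formula $\alpha\lor\lnot\alpha$ has the same support as $\alpha$, so $\sem\alpha\subseteq Q$. Given heaplets in $Q$ with the same store, extend each to a heap. If the heaplets coincide on their common domain, Theorem~\ref{thm:joint} shows that each domain equals the common one. So the heaplets are equal, and $Q$ is jointly precise.

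Let $h^+$ be the extension of $h$ by the values $\nil$ and $0$. Membership of $(s,h)$ in $Q$ and in $\sem\alpha$ can be tested in $h^+$. The values of a plain expression in $h^+$ are arithmetical, uniformly in the code of $h$. Only finitely many expressions and variables occur in $\alpha$ and its definitions. So the relevant nodes of the graph can be coded by numbers, and its edges and labels are arithmetical. Reachability is then arithmetical too, by coding finite paths. Hence the supports of all these expressions are arithmetical, and so is $Q$.

It follows that every atom involving sets is equivalent to an arithmetical formula. Substitute these formulas in $\alpha$ and its definitions, replace the fields by their arithmetical graphs in $h^+$, and pass the code of $h$ to every inductive relation as a parameter. The remaining inductive symbols occur positively in the bodies. Conjoining the result with the definition of $Q$ gives an FO-RD definition of $\sem\alpha$.
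\end{proof}

For the remaining implication, fix an arithmetical, jointly precise $Q\supseteq P$. We will explore the heap by reading only locations that $Q$ forces us to read. Define
\[
\Ext(s,h)=\{h'\supseteq h\mid(s,h')\in Q\},\qquad
F(s,h)=\Bigl(\bigcap_{h'\in\Ext(s,h)}\dom h'\Bigr)\setminus\dom h,
\]
with $F(s,h)=\emptyset$ if $\Ext(s,h)$ is empty. The relation $a\in F(s,h)$ is arithmetical and invariant under renamings.

\begin{lemma}\label{lem:forced}
Every location in $F(s,h)$ occurs in $(s,h)$. If $F(s,h)$ is empty, then $\Ext(s,h)\subseteq\{h\}$.
\end{lemma}

\begin{proof}
Exchanging two locations that do not occur in $(s,h)$ fixes this state, and hence fixes $F(s,h)$. So if $F(s,h)$ contained one such location, it would contain infinitely many. But $F(s,h)$ is finite.

Suppose that $F(s,h)$ is empty and $\Ext(s,h)$ is not. The members of $\Ext(s,h)$ have common domain $\dom h$, and they coincide there. By joint precision there is just one member. Its domain is $\dom h$, so it is $h$.
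\end{proof}

An inductive relation can hold only a fixed number of locations in its arguments, so it cannot store the explored region directly. We will store an isomorphic copy of the region in a number. The following machines provide the necessary access to the heap.

Let $c\triangleright n=(c+n)^2+c+1$. This is an injective map from $\N^2$ to the positive integers, so repeated use of it, starting from $0$, codes finite sequences. A \emph{walker} has two location registers $y,y'$, initially $\nil$, and a \emph{history} $c$, initially the code $\langle\bar v\rangle$ of the values of $\bar v$. Its next instruction is given by an arithmetical function of $c$. Each instruction other than $\mathsf{halt}$ appends an answer to the history. The instructions are listed below, together with formulas used in the next proof. Here $t$ is $\nil$ or one of $\bar x$, $f$ is a pointer field, and $d$ is a data field.
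\[
\begin{array}{lll}
\text{instruction}&\text{answer}&\text{formula}\\[2pt]
y:=t&0&W(\bar x,t,y',c\triangleright0,e)\\
y:=f(y)&0&W(\bar x,f(y),y',c\triangleright0,e)\\
y':=y&0&W(\bar x,y,y,c\triangleright0,e)\\
\mathsf{read}\ d&d(y)&W(\bar x,y,y',c\triangleright d(y),e)\\
\mathsf{test}&1\text{ if }y=y',\text{ else }0&\ite(y=y':W(\bar x,y,y',c\triangleright1,e),\,W(\bar x,y,y',c\triangleright0,e))\\
\mathsf{halt}&&c=e
\end{array}
\]
The instructions $y:=f(y)$ and $\mathsf{read}\ d$ \emph{dereference} the location in $y$.

\begin{lemma}\label{lem:walker}
For every walker there is an FL formula $\omega(\bar x,\bar v,e)$ that holds exactly when the walker halts with history $e$. For every value of $e$, its support is the set of locations dereferenced during the run.
\end{lemma}

\begin{proof}
Define $W(\bar x,y,y',c,e)$ by nested conditionals that determine the instruction for the history $c$ and select its formula from the table. Their guards are formulas of arithmetic, so they are plain and have empty support. All occurrences of $W$ are positive. Put $\omega=W(\bar x,\nil,\nil,\langle\bar v\rangle,e)$.

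At a configuration that does not halt, the selected branch has exactly one recursive call, whose arguments are the next configuration. So $\omega$ holds in the least fixpoint exactly when the run reaches $\mathsf{halt}$ with $c=e$. The instances of the body that are reachable from $\omega$ in the graph are likewise the configurations of the run. The only nonempty labels come from $f(y)$ and $d(y)$ in the selected branches, and they do not depend on $e$.
\end{proof}

\begin{proof}[Proof that (3) implies (2)]
An \emph{access path} is $\nil$ or a location variable, followed by a finite sequence of pointer fields. A walker can follow an access path and read a data field at its end. Using both registers, it can test whether two paths have the same end.

We describe an algorithm that issues walker instructions and receives their answers, in a heap $g$ with store $s$. It has an oracle for $F$. Let $X$ denote the set of locations dereferenced so far. The algorithm keeps the code of a state $(s^\circ,h^\circ)$, and an access path $p_b$ for each location $b$ occurring in that state. Between rounds it maintains the following invariant:
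\begin{quote}
Some renaming carries $(s^\circ,h^\circ)$ to $(s,g|_X)$ and carries each occurring $b$ to the end of $p_b$. Following $p_b$ dereferences only locations in $X$.
\end{quote}
Initially $X$ and $h^\circ$ are empty. The algorithm obtains $s^\circ$ from the initial history and from equality tests among $\nil$ and $\bar x$.

A round begins by computing $F(s^\circ,h^\circ)$, which needs finitely many oracle calls by Lemma~\ref{lem:forced}. If this set is empty, the algorithm halts with output $(s^\circ,h^\circ)$. Otherwise it takes the least element $b$. This location occurs in $(s^\circ,h^\circ)$, so $p_b$ is available. Its end $a$ belongs to $F(s,g|_X)$, by invariance under renaming. The algorithm reads each data field at the end of $p_b$. For each pointer field $f$ in turn, it compares the path $p_b.f$ with all the stored paths. If none has the same end, it chooses an unused location as a name for that end and stores $p_b.f$ as its path. It then adds $b$, with the contents so determined, to $h^\circ$. There is at least one field, so $a$ has been dereferenced. No other location outside $X$ has been dereferenced. The invariant therefore holds for $X\cup\{a\}$.

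The next instruction and the output are partial functions of the history that are computable from an arithmetical oracle. Their graphs are thus arithmetical. Using $\mathsf{halt}$ where the instruction is undefined, we obtain a walker, and a formula $\omega$ from Lemma~\ref{lem:walker}. Since $P$ is FO-RD definable, there is an FO-RD formula $\mathit{Acc}(e)$ over $\N$ saying that the history $e$ yields an output in $P$. It contains no fields, so its support is empty. Put
\[
\alpha:=\exists e.\,\bigl(\omega(\bar x,\bar v,e)\land\mathit{Acc}(e)\bigr).
\]
The support of $\alpha$ is the set of locations dereferenced during the run. If $\alpha$ holds, then the run halts, this set $X$ is finite, and $(s,g|_X)\in P$ by the invariant.

Conversely, let $(s,h)\in P$ and let $g$ extend $h$. As long as $X\subseteq\dom h$, we have $h\in\Ext(s,g|_X)$, and hence $F(s,g|_X)\subseteq\dom h$. Each round therefore adds a new element of $\dom h$ to $X$, and the algorithm halts. At that point Lemma~\ref{lem:forced} gives $h=g|_X$. So $\alpha$ holds with support $\dom h$. This shows that $\alpha$ captures $P$.
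\end{proof}

\section{Programs and Preconditions}\label{sec:programs}

\subsection{Operational Semantics}

We use the while language of~\cite{fl}. It has assignments, field lookup, field mutation, $\mathsf{alloc}$, $\mathsf{free}$, sequencing, conditionals and loops. Expressions and tests are quantifier-free and use only static symbols. A lookup, mutation or deallocation faults if its location is outside the current heaplet. Allocation adds a cell with the default contents $\nil$ and $0$. Its location is the next element of a \emph{supply}, an infinite sequence of distinct locations that do not occur in the initial state.

For a predicate $P$, let $\pre(S,P)$ be the set of states from which $S$ terminates, without a fault, in a state of $P$. Finite prefixes of equal length of two supplies differ by a renaming that fixes the initial state. So this set does not depend on the choice of supplies, and it is a predicate.

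In~\cite{fl} a configuration $(M,H,U)$ consists of a model, a set of allocated locations, and a pool of fresh ones. A \emph{weakest tightest precondition} of $\beta$ is a formula that holds with support $H$ in exactly those valid configurations from which $S$ reaches some $(M',H',U')$ where $\beta$ holds with support $H'$. When $H$ is finite, restricting the heap to $H$ gives a state, and $U$ provides the supply. Thus $\alpha$ is a weakest tightest precondition of $\beta$ on finite heaplets when $\sem\alpha=\pre(S,\sem\beta)$.

\subsection{Weakest Tightest Preconditions across Loops}

\begin{theorem}[Closure under Preconditions]\label{thm:wtp}
For every while program $S$ and every FL formula $\beta$, some FL formula captures $\pre(S,\sem\beta)$.
\end{theorem}

Besides allowing loops, this theorem does not need the restriction of~\cite{fl} that the quantifiers of $\beta$ have guards of the form $f(z')=z$. The proof rests on a version, for several heaplets at once, of the usual locality argument for heap commands~\cite{yo}.

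\begin{lemma}\label{lem:pre}
If $Q$ is jointly precise, then so is $\pre(S,Q)$.
\end{lemma}

\begin{proof}
Let $(s,h_1),\dots,(s,h_n)\in\pre(S,Q)$, and suppose that the $h_i$ coincide on their common domain. Write $h_i=k\uplus r_i$, where $k$ is the common part, so that $\bigcap_i\dom r_i=\emptyset$. Run $S$ from all these states with one supply that avoids every location occurring in any of them.

We claim that after any number of steps the runs have the same remaining program, the same store, and heaplets $k'\uplus r_i$ for a common $k'$. Assignments and tests depend only on the store. Allocation adds the same cell in every run, and this cell lies outside each $r_i$. A lookup, mutation or deallocation addresses the same location $a$ in every run. No run faults, so $a\in\dom k'\cup\dom r_i$ for all $i$, and hence $a\in\dom k'$. The step therefore has the same effect in every run and leaves the $r_i$ unchanged. This proves the claim.

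The final states $(s',k'\uplus r_i)$ belong to $Q$, and their heaplets coincide on their common domain $\dom k'$. So the $r_i$ are equal, and therefore so are the $h_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wtp}]
By Theorem~\ref{thm:finite}, $\sem\beta$ is FO-RD definable and is contained in an arithmetical, jointly precise $Q$. The relation between the initial and final states of terminating, fault-free runs of $S$ is recursively enumerable. Hence $\pre(S,\sem\beta)$ is FO-RD definable and $\pre(S,Q)$ is arithmetical. The latter contains the former and is jointly precise by Lemma~\ref{lem:pre}. Now apply Theorem~\ref{thm:finite} again.
\end{proof}

The theorem also provides loop invariants. Let $L$ be $\mathsf{while}\ b\ \mathsf{do}\ S$, suppose that $\sem\alpha\subseteq\pre(L,\sem\beta)$, and let $I$ capture $\pre(L,\sem\beta)$. Since $b$ has empty support, unfolding the loop once gives
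\[
\sem\alpha\subseteq\sem I,\qquad
\sem{I\land b}\subseteq\pre(S,\sem I),\qquad
\sem{I\land\lnot b}\subseteq\sem\beta .
\]
So every totally correct loop has an invariant in FL. Termination is needed here. From the empty heaplet with $x=\nil$, the loop $\mathsf{while}\ \top\ \mathsf{do}\ (\mathsf{alloc}(x);\,x:=\nil)$ returns to its head with the same store and a larger heaplet. No precise predicate contains both states.

\section{Expressing Separation Logic}\label{sec:sl}

Consider separation logic over the standard structure, with its classical semantics~\cite{reynolds}. Its atoms are formulas about the store, $\emp$, and $x\overset f\mapsto y$. As in~\cite{fl}, the last says that the heaplet has domain $\{x\}$ and that $f(x)=y$. We allow all Boolean connectives, quantifiers over locations and numbers, $*$, and the magic wand $\wand$. We also allow inductive predicates, provided that in their bodies inductive symbols occur only under $\land$, $\lor$, $*$ and $\exists$. We identify a formula with the predicate consisting of the states that satisfy it.

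\begin{theorem}[Separation Logic]\label{thm:sl}
A separation logic formula is captured by an FL formula if and only if it is jointly precise.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:finite} it suffices to show that every formula is arithmetical. The atoms are. The clauses for the connectives and quantifiers, including $*$ and $\wand$, quantify only over locations, numbers and finite heaplets, so they preserve this property. An inductive atom holds exactly when it has a finite derivation tree whose leaves are true instances of subformulas without inductive symbols. The bodies have finitely many such subformulas, each arithmetical. So the existence of a derivation is an arithmetical condition.
\end{proof}

For a formula $\varphi$ that may hold on several heaplets, the translation in~\cite{fl} uses the minimal one. Theorem~\ref{thm:sl} applies to that reading as well, because the minimal heaplets are described by $\min\varphi:=\varphi\land\lnot(\varphi*\lnot\emp)$.

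\begin{example}
Let $\mathit{closed}(x)$ say that $x$ and every pointer value stored in the heaplet is either $\nil$ or allocated. Then $\min\mathit{closed}(x)$ describes the graph reachable from $x$, with arbitrary sharing and cycles. It is jointly precise: if closed heaplets coincide on their common domain, then their common part is closed, and minimality makes each of them equal to it. So FL captures $\min\mathit{closed}(x)\land\psi$ for \emph{every} separation logic formula $\psi$.
\end{example}

\begin{example}
Let $\key$ be the only field, and conjoin formula~\eqref{eq:three} with the statement that $x,y,z$ are distinct. For each such store there are three heaplets. Any two of them conflict, and their common domain is empty. The formula is therefore precise but not jointly precise, and no FL formula defines it.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{The Definability Hypotheses}

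Each of our two converses puts a definability condition on supports. Neither condition can be relaxed to FO-RD definability. Let $K\subseteq\N$ be FO-RD definable but not arithmetical, for example the set of indices of well-founded recursive trees. Let $P$ require $\dom h=\{x\}$ when $v\in K$, and $\dom h=\emptyset$ otherwise. This predicate is FO-RD definable and jointly precise. If $Q\supseteq P$ is precise, then $Q$ contains a state with the empty heaplet exactly when its store has $v\notin K$. So $Q$ is not arithmetical, and FL does not define $P$.

Similarly, the specification $(\top,\ z=x\land K(v))$ is jointly framed over the theory of the standard structure, because it does not depend on the heap. A formula realizing it would define $P$. Variables of the set sort would not help, since their values never influence supports.

\subsection{Scope of the Results}

Theorem~\ref{thm:joint} has the full generality of the original Frame Theorem. Theorems~\ref{thm:wtp} and~\ref{thm:sl} handle more programs and more formulas than their predecessors, but they assume finite heaplets and full arithmetic. The constructions in~\cite{fl} are compositional and need no arithmetic. Our formulas serve to establish expressibility, and they do not in general belong to the fragment automated in~\cite{foc}.

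\section{Related Work}\label{sec:related}

The closest work is~\cite{fl}, to which the logic, the Frame Theorem and the notion of weakest tightest precondition are due. Murali, Balakrishnan, Councilman and Madhusudan~\cite{foc} develop verification procedures for a fragment of FL that are complete for a fixpoint reading of recursive definitions. They also translate into FL a separation logic whose semantics is designed to give unique heaplets. We keep the classical semantics and ask which formulas have any translation at all. We know of no earlier converse to a frame theorem for FL.

Precise predicates were used for modular reasoning by O'Hearn, Yang and Reynolds~\cite{oyr}. Regions and assertions that frame themselves are central to dynamic frames~\cite{kassios} and implicit dynamic frames~\cite{ps}. These notions compare two heaps at a time.

The distinction between pairs and arbitrary families comes from denotational semantics. Berry's stable functions~\cite{berry} need not be sequential. Bucciarelli and Ehrhard~\cite{be} strengthened stability by requiring that meets of suitable families be preserved, and thereby characterized sequentiality at first-order types. Ehrhard's hypercoherences~\cite{ehrhard} give this condition a combinatorial form, of which joint precision is the analogue for heaplets. The locations in $F(s,h)$ play the role of the sequentiality indices of Kahn and Plotkin~\cite{kp}. The same distinction appears in complexity theory, between subcube partitions and decision trees~\cite{krs}. We do not claim this combinatorial idea as new. What we add is that it governs the supports of FL, and that the resulting explorations can be defined within the logic.

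Using interpolation to turn a semantic condition into a syntactic form goes back to Craig~\cite{craig}. Benedikt, ten Cate and Tsamoura~\cite{bct} use this method to derive query plans that respect access restrictions; see also the survey~\cite{benedikt}. Lemma~\ref{lem:extend} follows the method. In their setting the permitted accesses are given in advance by a schema. In ours, only the final set of locations is specified, by a formula that may itself read outside that set. A safe order of access has to be found, which is the purpose of Lemmas~\ref{lem:omit} and~\ref{lem:cover}.

Expressiveness of an assertion language is the hypothesis of Cook's relative completeness theorem~\cite{cook}. Tatsuta, Chin and Al Ameen~\cite{tca} establish it for separation logic with arithmetic. Our coding of states and runs by numbers is of the same standard kind. The additional issue in FL is that a precondition must have exactly the right support.

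\section{Conclusions}\label{sec:conclusions}

We have strengthened the Frame Theorem from pairs of heaps to arbitrary families that agree on the intersection of their supports. The stronger statement characterizes FL for first-order definable supports, and for arithmetical predicates on finite heaplets. In the second setting it yields weakest tightest preconditions across loops and identifies the part of separation logic that FL expresses.

We have not characterized the supports of FL that are both infinite and not first-order definable. Another open question is whether joint precision leads to small translations, without arithmetic, for the fragments of separation logic used in verification tools.

\begin{thebibliography}{99}

\bibitem{benedikt} M. Benedikt. Interpolation and query rewriting. arXiv:2606.15737, 2026.

\bibitem{bct} M. Benedikt, B. ten Cate, and E. Tsamoura. Generating plans from proofs. \emph{ACM Transactions on Database Systems} 40(4), Article 22, 2016.

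\bibitem{berry} G. Berry. Stable models of typed $\lambda$-calculi. In \emph{ICALP}, 1978.

\bibitem{be} A. Bucciarelli and T. Ehrhard. Sequentiality and strong stability. In \emph{LICS}, 1991.

\bibitem{ck} C. C. Chang and H. J. Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{cook} S. A. Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM Journal on Computing} 7(1), 1978.

\bibitem{craig} W. Craig. Three uses of the Herbrand--Gentzen theorem in relating model theory and proof theory. \emph{Journal of Symbolic Logic} 22(3), 1957.

\bibitem{ehrhard} T. Ehrhard. Hypercoherences: a strongly stable model of linear logic. \emph{Mathematical Structures in Computer Science} 3(4), 1993.

\bibitem{kp} G. Kahn and G. D. Plotkin. Concrete domains. \emph{Theoretical Computer Science} 121, 1993.

\bibitem{kassios} I. T. Kassios. Dynamic frames: support for framing, dependencies and sharing without restrictions. In \emph{FM}, 2006.

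\bibitem{krs} R. Kothari, D. Racicot-Desloges, and M. Santha. Separating decision tree complexity from subcube partition complexity. In \emph{APPROX/RANDOM}, 2015.

\bibitem{foc} A. Murali, H. Balakrishnan, A. Councilman, and P. Madhusudan. FO-complete program verification for heap logics. arXiv:2601.06719, 2026.

\bibitem{fl} A. Murali, L. Pe\~na, C. L\"oding, and P. Madhusudan. A first-order logic with frames. \emph{ACM Transactions on Programming Languages and Systems} 45(2), 2023. Conference version in \emph{ESOP}, 2020. arXiv:1901.09089.

\bibitem{oyr} P. W. O'Hearn, H. Yang, and J. C. Reynolds. Separation and information hiding. In \emph{POPL}, 2004.

\bibitem{ps} M. J. Parkinson and A. J. Summers. The relationship between separation logic and implicit dynamic frames. \emph{Logical Methods in Computer Science} 8(3), 2012.

\bibitem{reynolds} J. C. Reynolds. Separation logic: a logic for shared mutable data structures. In \emph{LICS}, 2002.

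\bibitem{tca} M. Tatsuta, W.-N. Chin, and M. F. Al Ameen. Completeness of pointer program verification by separation logic. Technical Report NII-2009-013E, National Institute of Informatics, 2009.

\bibitem{yo} H. Yang and P. W. O'Hearn. A semantic basis for local reasoning. In \emph{FoSSaCS}, 2002.

\end{thebibliography}

\end{document}
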